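# All N≥2 Minkowski Vacua of Gauged N=8, D=4 Supergravity

Claude

*Autonomous unpublished manuscript*

**Abstract.** All Minkowski vacua of gauged $N=8$ supergravity in four dimensions with at least two unbroken supersymmetries are found, with no assumption on the gauge group, the symplectic frame or the residual symmetry. They form three explicit families. Apart from Scherk–Schwarz reductions from five and six dimensions, exactly three gaugings have an $N=2$ Minkowski vacuum. These are Hull's $CSO^*(6,2)$ gauging, a contraction of it, and a third gauging inequivalent to both. The $CSO^*(6,2)$ gauging is the only one in which such a vacuum has an unbroken $SU(3)$ gauge symmetry. In every case all massive multiplets are BPS and the spectrum is fixed by three complex numbers. Long gravitino multiplets are excluded using a Manin triple constructed from the embedding tensor.

## 1. Introduction

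The first gaugings of $N=8$, $D=4$ supergravity known to have supersymmetric Minkowski vacua were the flat gaugings that arise from Scherk–Schwarz reduction [1,2]. Hull [3] constructed gaugings of subgroups of $SU^*(8)$, and showed that the $CSO^*(6,2)$ theory has a Minkowski vacuum with $N=2$ supersymmetry and unbroken $SU(3)$. This vacuum descends from the five-dimensional one of [4].

The embedding tensor formalism [5] has since made it possible to search all gaugings at once, by moving the vacuum to the origin of the scalar manifold [6]. Minkowski vacua with $SU(3)$ symmetry were obtained in this way in [7]. Catino, Dall'Agata, Inverso and Zwirner [8] found families of vacua of the $SO^*(8)$ and $CSO^*$ theories, connected them to the flat gaugings, and expressed the masses in terms of charges. These works give examples, but do not say whether there are others.

Completeness results have required more supersymmetry. The AdS vacua with $N>2$ were classified in [9]. Trott [10] used scattering amplitudes to determine the perturbative structure of the $N=4$ Minkowski vacua, and also treated $N=5$ and $N=6$. The case $N=2$ is less constrained, since the $N=8$ multiplet is large enough for all six massive gravitini to lie in long multiplets.

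Here the problem is solved for all $N\ge2$ and all gaugings with an action, that is, with embedding tensor in the $\mathbf{912}$ of $E_{7(7)}$. Group the $SU(8)$ indices into four pairs $(n,\bar n)$, $n=0,1,2,3$. Consider fermion shift tensors whose only independent non-zero components are
$$A_1^{\,i\bar\imath}=-t_{ii},\qquad A_{2\,i}{}^{\,i n\bar n}=-A_{2\,\bar\imath}{}^{\,\bar\imath n\bar n}=t_{in}\quad(n\ne i),\qquad i=1,2,3. \tag{1.1}$$

**Theorem.** *Up to $E_{7(7)}$ transformations, the Minkowski vacua with $N\geq2$ are exactly those given by (1.1), where the matrix $t_{in}$, with columns $n=0,1,2,3$, is one of*
$$
{\rm I}:\begin{pmatrix}z_1&z_1&\bar z_1&\bar z_1\\ z_2&\bar z_2&z_2&\bar z_2\\ z_3&\bar z_3&\bar z_3&z_3\end{pmatrix},\quad
{\rm II}:\begin{pmatrix}z_1&z_1&\bar z_1&\bar z_1\\ z_2&z_2&\bar z_2&\bar z_2\\ z_3&z_3&\bar z_3&\bar z_3\end{pmatrix},\quad
{\rm III}:\begin{pmatrix}z_1&\bar z_1&z_1&\bar z_1\\ z_2&z_2&\bar z_2&\bar z_2\\ z_3&z_3&z_3&z_3\end{pmatrix}. \tag{1.2}
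$$
*The $z_i$ are arbitrary complex numbers, except that $z_3$ is real in family* III. *The number of supersymmetries is $N=2+2\,\#\{i:z_i=0\}$.*

The generic member of family I is a vacuum of the $CSO^*(6,2)$ theory, and its other members are contractions of the kind studied in [8]. Family II consists of Scherk–Schwarz reductions. The generic member of family III belongs to a further gauging, whose $N=2$ vacua I have not found in the literature. The main new result is that the list is complete for $N=2$. The cases $N>2$ overlap with [10] and are included to give a uniform statement. Vacua with $N\le1$ are not classified here.

The paper is organised as follows. Section 2 reviews the constraints on a gauging, and section 3 decomposes them with respect to an $N=2$ subalgebra. Long gravitino multiplets are excluded for $N=2$ in section 4 and for $N>2$ in section 5. Section 6 shows that every vacuum has the form (1.1), and section 7 solves the remaining equations. The gaugings are identified in section 8, and their unbroken symmetries and masses are found in section 9.

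## 2. The Gauged D=4 Supergravities

The conventions are those of [9], with all tensors evaluated at the vacuum. Let $E=\mathbb C^8$ have orthonormal basis $e_I$. Juxtaposition denotes the wedge product, and $\iota_I$ is the adjoint of multiplication by $e_I$. The inner product is linear in its first argument, and the antilinear Hodge star is defined by $\phi\star\psi=\langle\phi,\psi\rangle\,{\rm vol}$.

The embedding tensor consists of a symmetric matrix $S=A_1$ and a linear map $F:E\to\Lambda^3E$. Write
$$S^I=A_1^{IJ}e_J,\qquad F_I=Fe_I=\tfrac16A_{2I}{}^{JPQ}e_Je_Pe_Q,\qquad \sum_I\iota_IF_I=0 .$$
Let $D$ be the even derivation of $\Lambda E$ with $De_I=F_I$, and define the 2-forms
$$T_I{}^J=\iota_JF_I-e_IS^J. \tag{2.1}$$

The complexified duality algebra is $sl(E)\oplus\Lambda^4E$, with conjugation $x\to-x^\dagger$, $\phi\to\star\phi$. The embedding tensor is a linear map $u$ from this algebra to $\Lambda^2E$. It sends $e_Ie_J^\dagger$ to $T_I{}^J$ and sends $\phi$ to a fixed multiple of $D^\dagger\phi$. The gauging is consistent if and only if its charges are mutually local [5], which means that $\langle u(x),u(y)\rangle$ is real for real $x,y$. The three components of this condition are
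$$\langle T_I{}^J,T_P{}^Q\rangle=\langle T_Q{}^P,T_J{}^I\rangle, \tag{2.2a}$$
$$DT_J{}^I=-\star DT_I{}^J, \tag{2.2b}$$
$$|D^\dagger\phi|=|D^\dagger\star\phi|\quad\text{for all }\phi\in\Lambda^4E. \tag{2.2c}$$
An index form of this system is equation (2.6) of [9].

These constraints imply that the embedding tensor is gauge invariant [5]. The gauge generator associated with $\omega\in\Lambda^2E$ acts on the scalars at the origin through $D\omega$. Hence **if $D\omega=0$, then the matrix**
$$x_\omega:\ e_I\mapsto\sum_J\langle T_I{}^J,\omega\rangle\,e_J \tag{2.3}$$
**and its adjoint leave $S$ and $F$ invariant.**

With $\Sigma=SS^\dagger$, the potential satisfies the supersymmetry Ward identity [5]
$$F^\dagger F-3\Sigma=\tfrac12V\cdot\mathbf 1 . \tag{2.4}$$
In a Minkowski vacuum the unbroken supersymmetries form the space $K=\ker F=\ker\Sigma$, and $N=\dim K$. Conversely, suppose that $F$ and $\Sigma$ have a common null vector. Since (2.4) holds at every point of the scalar manifold, $V$ then vanishes to second order, and there is a supersymmetric Minkowski vacuum. The gravitino masses are normalised to be the singular values of $S$.

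## 3. The N=2 Decomposition

Suppose $N\ge2$. Choose a 2-plane $U\subset K$ with orthonormal basis $f_\alpha$, $\alpha=1,2$, and let $W=U^\perp$ have basis $e_a$. Then $Df_\alpha=0$, and on $\Lambda W$
$$D=f_1f_2\,M+f_\alpha\,d^\alpha+C, \tag{3.1}$$
where $M,d^\alpha,C$ are derivations of degrees $0,1,2$. From (2.1),
$$T_\alpha{}^\beta=0,\qquad T_\alpha{}^b=-f_\alpha S^b,\qquad T_b{}^\alpha=\epsilon_{\alpha\beta}f_\beta\,Me_b+d^\alpha e_b . \tag{3.2}$$

Since $D(f_1f_2)=0$ and $x_{f_1f_2}=M$, both $M$ and $M^\dagger$ are symmetries. Thus $M$ is normal, preserves $S$, and commutes with $\Sigma$, $d^\alpha$ and $C$. It is the central charge, gauged by the graviphoton.

Let $*$ be the star of $W$. For $\chi\in\Lambda^3W$ and $P\in\Lambda^2W$,
$$\star(f_\alpha\chi)=-\epsilon_{\alpha\beta}f_\beta*\chi,\qquad \star(f_1f_2P)=*P .$$
The tracelessness of $F$ gives $d^\alpha\Lambda^5W=0$ and $C\Lambda^4W=0$. One can therefore integrate by parts, obtaining
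$$d^{\alpha\dagger}*\chi=*\,d^\alpha\chi,\qquad C^\dagger*P=-*CP . \tag{3.3}$$

Three components of the constraints will be needed. First, the equation $\langle T_\alpha{}^b,T_\beta{}^c\rangle=\langle T_c{}^\beta,T_b{}^\alpha\rangle$ gives
$$d^{\alpha\dagger}d^\beta=\delta^{\alpha\beta}(\Sigma-M^\dagger M)\quad\text{on }W. \tag{3.4}$$
So $d^\alpha$ measures the failure of the gravitini to saturate the BPS bound.

Second, the part of $DT_b{}^\alpha=-\star DT_\alpha{}^b$ that is linear in the $f$'s gives
$$d^\beta d^\alpha e_b+\epsilon_{\alpha\beta}\,(CMe_b+*\,CS^b)=0 . \tag{3.5}$$
Its symmetric part is $\{d^\alpha,d^\beta\}=0$.

Third, take $\phi=f_\alpha\chi_\alpha$ in (2.2c), with $\chi_\alpha\in\Lambda^3W$. Using (3.3),
$$\sum_\alpha|C^\dagger\chi_\alpha|^2+|d^{1\dagger}\chi_1+d^{2\dagger}\chi_2|^2=\sum_\alpha|C^\dagger*\chi_\alpha|^2+|d^1\chi_2-d^2\chi_1|^2 .$$
The terms mixing $\chi_1$ and $\chi_2$ show that $\mathcal O=\{d^2,d^{1\dagger}\}$ vanishes on $\Lambda^3W$.

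The operator $\mathcal O$ preserves degree and contains at most two contractions. It vanishes on $\Lambda^0W$ and, by (3.4), on $W$, so it has the form $\mathcal O^{abcd}e_ae_b\iota_c\iota_d$. Such an operator is determined by its action on $\Lambda^3W$. Indeed, the map ${\rm End}\,\Lambda^2W\to{\rm End}\,\Lambda^3W$ is multiplication by the symplectic form of the 12-dimensional space $W\oplus W^*$, which is injective on 4-forms. Hence $\mathcal O=0$.

This holds for every orthonormal basis of $U$. A sesquilinear map that vanishes on orthogonal pairs is proportional to the inner product, so on all of $\Lambda W$
$$\{d^\alpha,d^\beta\}=0,\qquad\{d^\alpha,d^{\beta\dagger}\}=\delta^{\alpha\beta}\Delta \tag{3.6}$$
for some operator $\Delta$. These are the relations obeyed by $\partial$ and $\bar\partial$ on a Kähler manifold.

## 4. The Absence of Long Gravitino Multiplets

In this section $N=2$, so $S$ is invertible on $W$. It will be shown that $d^\alpha=0$.

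Each combination $\lambda_\alpha d^\alpha$ squares to zero, and so is the Chevalley–Eilenberg differential of a six-dimensional complex Lie algebra. Let $\mathfrak g=W^*$ be the algebra defined by $d^1$. By (3.4), all combinations with $\lambda\neq0$ have the same kernel on $W$,
$$W_s=\ker(\Sigma-M^\dagger M)=(\mathfrak g/[\mathfrak g,\mathfrak g])^* .$$
The map $M$ is invertible on $W_s$. The invertible antilinear map $x\mapsto S\bar x$ commutes with $\Sigma$ and reverses the eigenvalues of $M$. Hence $\dim W_s$ is even. There are two cases to exclude.

### 4.1 Two or four short gravitini

The first step is the argument by which formality excludes non-abelian Kähler nilmanifolds [11]. Suppose that $\mathfrak g$ has a non-abelian nilpotent quotient. Then some $x\in W$ vanishes on $[\mathfrak g,[\mathfrak g,\mathfrak g]]$ but not on $[\mathfrak g,\mathfrak g]$, so $\omega=d^1x$ is a non-zero element of $\Lambda^2W_s$.

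Now $d^2\omega=0$, and $d^{2\dagger}\omega=0$ by (3.4). Thus $\Delta\omega=0$, so that $d^{1\dagger}\omega=0$ and $|\omega|^2=\langle x,d^{1\dagger}\omega\rangle=0$. This contradiction shows that every nilpotent quotient of $\mathfrak g$ is abelian.

Let $\mathfrak s$ be a Levi subalgebra, $\mathfrak r$ the radical and $\mathfrak n$ the nilradical. Every derivation maps $\mathfrak r$ into $\mathfrak n$ [12], and in particular $[\mathfrak g,\mathfrak g]\subset\mathfrak s+\mathfrak n$. The transpose of $M$ is a derivation that is invertible on $\mathfrak g/[\mathfrak g,\mathfrak g]$. It follows that $\mathfrak g=\mathfrak n+[\mathfrak g,\mathfrak g]=\mathfrak s\ltimes\mathfrak n$.

If $\mathfrak s=0$, then $\mathfrak g$ is nilpotent, hence abelian, and $\dim W_s=6$. If $\mathfrak s\ne0$, then $\dim\mathfrak n\le3$ and $\mathfrak n$ has a trivial quotient module of dimension at least two. So $\mathfrak s$ acts trivially on $\mathfrak n$, and $\mathfrak g=sl_2\oplus\mathfrak n$. The nilpotent quotient $\mathfrak n$ is abelian, giving $\dim W_s=3$. Thus $\dim W_s$ cannot be 2 or 4.

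### 4.2 No short gravitini

If $W_s=0$, all the algebras with $\lambda\ne0$ are perfect. A six-dimensional perfect algebra is of one of two types:

- It is $sl_2\oplus sl_2$.
- Its Levi subalgebra is $sl_2$ and acts non-trivially on the three-dimensional radical. The centraliser of the Levi subalgebra then has dimension at most one.

The determinant of the Killing form is polynomial in $\lambda$. For a generic orthonormal basis of $U$, the algebras defined by $d^1$ and $d^2$ are therefore of the same type. Let $k\in\{1,2\}$ be the number of $sl_2$ factors in each.

By (3.6), the operator
$$\mathcal D=d^1+d^{2\dagger}$$
squares to zero, so the derived bracket construction [13] applies. Let $\mathfrak d$ be the span of the twelve operators $e_a,\iota_a$ on $\Lambda W$, and put
$$L_x=\{\mathcal D,x\},\qquad [x,y]_{\mathfrak d}=[L_x,y].$$
The bracket is antisymmetric because $\{x,y\}$ is a number. Each $L_x$ commutes with $\mathcal D$, so $[L_x,L_y]=L_{[x,y]_{\mathfrak d}}$. Thus $\mathfrak d$ is a Lie algebra with invariant form $\{x,y\}$, represented on $\Lambda W$ by the $L_x$.

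The $\iota_a$ span the isotropic subalgebra $\mathfrak g$. The $e_a$ span an isotropic subalgebra $\mathfrak g'$, which is the complex conjugate of the algebra defined by $d^2$. So $(\mathfrak d,\mathfrak g,\mathfrak g')$ is a Manin triple. Let $\mathcal G,G,G'$ be the corresponding simply connected groups.

The essential property of this triple is
$${\rm Ad}_g\,\mathfrak g\cap\mathfrak g'=0\quad\text{for every }g\in\mathcal G. \tag{4.1}$$
To prove it, let $\psi=g\cdot1\in\Lambda W$. Since $\mathcal D1=0$, also $\mathcal D\psi=0$. Along a path in $\mathcal G$, the form $\psi$ changes by $L_x\psi=\mathcal D(x\psi)$. Nothing in the image of $\mathcal D$ has a component of degree zero, so the degree zero component of $\psi$ is always 1. An element of ${\rm Ad}_g\mathfrak g\cap\mathfrak g'$ is a 1-form $e$ with $e\psi=0$, and the degree one part of this equation is $e=0$.

By (4.1), every orbit of $G'\times G$, acting on $\mathcal G$ by left and right multiplication, is open. There is therefore a single orbit, with discrete stabiliser. The map $G'\times G\to\mathcal G$ is a covering, and hence a diffeomorphism.

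One can now compare topologies, as in the theory of factorisations of Lie groups [14]. A simply connected complex Lie group is homotopy equivalent to the compact form of its Levi subgroup. Its homotopy type therefore determines the dimension of the Levi subalgebra, as the top degree of cohomology, and the number of simple factors, as the third Betti number. So a Levi subalgebra $\mathfrak l$ of $\mathfrak d$ has $2k$ simple factors and dimension $6k$, which forces $\mathfrak l=(sl_2)^{2k}$.

By Malcev's theorem [12], $\mathfrak g$ and $\mathfrak g'$ can be separately conjugated so that their Levi subalgebras lie in $\mathfrak l$. Let $\sigma$ be an $sl_2$ factor of the Levi subalgebra of $\mathfrak g$. It is embedded diagonally in $j$ factors of $\mathfrak l$, so its centraliser in $\mathfrak l$ has dimension $3(2k-j)$. On the other hand, $\mathfrak d\cong\mathfrak g\oplus\mathfrak g^*$ as a $\sigma$-module. This fixes $j$:

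- If $k=1$, the centraliser of $\sigma$ in $\mathfrak d$ has dimension at most 2. Hence $j=2$.
- If $k=2$, then $\mathfrak d=\mathfrak l$ and the centraliser has dimension 6. Hence $j=2$, and the two commuting factors of $\mathfrak g$ occupy complementary pairs of factors of $\mathfrak l$.

In both cases $\mathfrak g$ contains an $sl_2$ that projects isomorphically onto every factor of $\mathfrak l$. The same is true of $\mathfrak g'$. Any two such subalgebras are conjugate, because all automorphisms of $sl_2$ are inner. This contradicts (4.1).

Hence $W_s=W$ and $d^\alpha=0$ in every $N=2$ vacuum.

## 5. Vacua with More Supersymmetry

Let $3\le N\le7$; for $N=8$ the embedding tensor vanishes. It will be shown that $U$ can be chosen so that again $d^\alpha=0$. Let $f_\mu$ be an orthonormal basis of $K$, and put $W'=K^\perp$ and $n=8-N$.

The symmetries $x_{f_\mu f_\nu}$ annihilate $K$ and preserve $W'$. By (2.3), $F$ then has no component in $\Lambda^3K$. Invariance of $F$ shows that these matrices commute with each other and with their adjoints. In a basis of $W'$ that diagonalises them and $\Sigma$,
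$$F_a=Z_ae_a+f_\mu\,b^\mu e_a+(\text{a term in }\Lambda^3W'),\qquad Z_a\in\Lambda^2K .$$
The non-zero weights $Z_a$ are paired with their negatives by $S$. The $b^\mu$ are derivations of $\Lambda W'$ of degree one. They preserve the total weight $Z$ and vanish on $\Lambda^{n-1}W'$.

For any $U\subset K$, $d^\alpha$ is the sum of $b^\alpha$ and multiplication by the part of $\iota_\alpha Z$ orthogonal to $U$. Applying (3.4) and (3.6) to all choices of $U$ gives
$$\{b^\mu,b^\nu\}=0,\qquad\{b^\mu,b^{\nu\dagger}\}=\delta^{\mu\nu}\Delta'-\langle\iota_\mu Z,\iota_\nu Z\rangle , \tag{5.1}$$
with $\Delta'=\Sigma$ on $W'$. These relations imply that $\Delta'$ commutes with the $b^\mu$.

Let $r_a$ be the rank of the matrix $m_a^2\delta^{\mu\nu}-\langle\iota_\mu Z_a,\iota_\nu Z_a\rangle$, where $m_a\neq0$ is the mass of $e_a$. By (5.1), $e_a$ is the ground state of a Fock space with $r_a$ creation operators, occupying degrees $1,\dots,r_a+1$. Since $b^\mu\Lambda^{n-1}W'=0$, either $r_a=0$ or $r_a\le n-2=6-N$. The non-zero singular values of $Z_a$ come in pairs, so $r_a\equiv N\pmod 2$. If $Z_a=0$, then $r_a=N$.

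**Odd $N$.** Some weight vanishes, so $N\le6-N$ and $N=3$. Each 1-form of weight zero then requires three 2-forms of weight zero, all independent. Five such 1-forms are excluded because $15>10$, and three because $9>4$.

With only one, $e$, there are enough 2-forms only if $W'=\mathbb Ce\oplus W_+\oplus W_-$, where $W_\pm$ are two-dimensional of weights $\pm Z$. Let $b$ be the component of $b^\mu$ along the null direction of $Z$. By (5.1) it is injective on $W'$. Thus $be$ is a non-zero element of $W_+\otimes W_-$, and $bx=e\,hx$ for $x\in W_+$, with $h$ invertible. Then $b^2x=(be)\,hx=0$ for all $x\in W_+$ forces $be=0$, a contradiction.

**$N=4$.** The weights $\pm Z_1,\pm Z_2$ are non-zero and $r_a\in\{0,2\}$. Every non-zero weight of $\Lambda^2W'$ has multiplicity one, so $r_a=0$ and $b^\mu=0$. Each $Z_a$ then has equal singular values, and so is a complex multiple of a real vector in the $\mathbf 6$ of $SU(4)$. Two real vectors lie in a plane, so $Z_1$ and $Z_2$ can be rotated into the span of $f_1f_2$ and $f_3f_4$.

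With $U={\rm span}(f_1,f_2)$ this gives $d^\alpha=0$. In addition, the $U(1)$ that rotates $f_3$ and $f_4$ with opposite phases is a symmetry.

**$N=6$.** Here $r_a=0$ and $\Lambda^3W'=0$. Putting $Z_1$ in normal form gives $d^\alpha=0$, and the tensors already have the form (1.1).

## 6. The Torus Symmetry

From now on $d^\alpha=0$. Equations (3.4), (2.4) and (3.5) become
$$\Sigma=M^\dagger M,\qquad C^\dagger C=2\Sigma\ \text{ on }W,\qquad CMe_b=-*CS^b . \tag{6.1}$$
Taking $\phi=f_1f_2P$ in (2.2c), and using (3.3) and the normality of $M$, gives
$$|CP|=|MP|\quad\text{for }P\in\Lambda^2W. \tag{6.2}$$

It remains to derive (1.1) for $N=2$ and $N=4$. Let $\mathfrak h\subset su(W)$ be the stabiliser of $S$ and $F$. Choose a maximal abelian subalgebra $\mathfrak t\subset\mathfrak h$ with $M\in\mathfrak t_{\mathbb C}$, containing also the extra $U(1)$ if $N=4$. Its weights on $W$ are all non-zero and have the form $\pm y_1,\pm y_2,\pm y_3$. The massive directions are paired by $S$, and for $N=4$ the other two are paired by tracelessness.

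Choose signs so that no two $y_i$ are opposite. There is a basis $e_i,e_{\bar\imath}$ of weights $y_i,-y_i$ in which
$$Me_i=z_ie_i,\qquad S^i=-t_{ii}e_{\bar\imath},\qquad S^{\bar\imath}=-t_{ii}e_i,\qquad |t_{ii}|=|z_i|=m_i ,$$
with $t_{ii}=t_{jj}$ when $y_i=y_j$. Put $e_0=f_1$, $e_{\bar0}=f_2$ and $\omega_n=e_ne_{\bar n}$. The phase of $f_1$ is chosen so that ${\rm vol}=\omega_0\omega_1\omega_2\omega_3$.

Let $\omega\in\Lambda^2W$ be neutral under $\mathfrak t$. Then $M\omega=0$, so $D\omega=0$ by (6.2). Hence $x_\omega$ lies in $\mathfrak h_{\mathbb C}$. It commutes with $\mathfrak t$, so by maximality it lies in $\mathfrak t_{\mathbb C}$, as does $x_{\omega_0}=M$. If $e_a$ and $e_b$ have the same weight $y$, then $T_a{}^b$ is neutral, and (2.3) gives
$$T_a{}^b=\iota_bF_a-e_aS^b=\delta_{ab}\,\Theta(y), \tag{6.3}$$
where $\Theta(y)$ is a neutral 2-form that **depends linearly on $y$**.

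Applying $\iota_b$ to (6.3) with $a=b$ gives $\iota_b\Theta(y)=-S^b$. It follows that
$$F_a=e_a\Theta(y_a)+R_a, \tag{6.4}$$
where $R_a\in\Lambda^3W$ has weight $y_a$ and contains no factor of weight $y_a$. It also follows that
$$\Theta_i\equiv\Theta(y_i)=z_i\omega_0+t_{ii}\omega_i+\Phi_i ,$$
where $\Phi_i$ involves only the other two pairs $j,k$ in $W$.

In the last equation of (6.1) with $b=i$, take the terms that contain $e_i$ but not $e_{\bar\imath}$. The $R_a$ do not contribute, and one finds
$$z_i\Phi_i=\bar t_{ii}*_4\Phi_i , \tag{6.5}$$
where $*_4$ is the star with volume form $\omega_j\omega_k$.

Neutrality and $\iota_b\Theta(y_b)=-S^b$ make each $\Phi_i$ a combination of $\omega_j$ and $\omega_k$, with one exception. If $y_1=y_2\ne y_3$, say, then $\Phi_3=\sum_{i,j\le2}\varphi_{ij}e_ie_{\bar\jmath}$ for a $2\times2$ matrix $\varphi$. If $m_3=0$, this vanishes by (6.1). Otherwise (6.5) reads $z_3\varphi=\bar t_{33}\,{\rm adj}(\varphi^\dagger)$, so $\varphi\varphi^\dagger$ is a multiple of the identity. Thus $\varphi$ is normal, and it can be diagonalised by a $U(2)$ change of basis that preserves $S$ and $M$.

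In all cases, therefore, $\Theta_i=\sum_nt_{in}\omega_n$ with $t_{i0}=z_i$. Equations (6.1) and (6.5) give
$$|t_{ij}|^2+|t_{ik}|^2+|R_i|^2=2m_i^2,\qquad |R_{\bar\imath}|=|R_i|,\qquad z_it_{ij}=\bar t_{ii}\bar t_{ik}. \tag{6.6}$$
In particular, $R_i=0$ if and only if $|t_{ij}|=|t_{ik}|=m_i$.

It will now be shown that $R_i=0$. A monomial in $R_i$ cannot contain both members of a pair, since its third factor would have weight $y_i$. So it contains $e_{\bar\imath}$ and one member of each other pair, and this requires
$$2y_i=\pm y_j\pm y_k . \tag{6.7}$$

If $\dim\mathfrak t=3$, there is no such relation. If $\dim\mathfrak t=1$, linearity makes $\Theta_i$ a real multiple of $\Theta_j$. Then $|t_{jj}|=|z_j|$ implies $|t_{ij}|=|z_i|$, and $R_i=0$.

If $\dim\mathfrak t=2$, the $y_i$ satisfy only one relation. Suppose $R_1\ne0$, and relabel so that the relation is $2y_1=y_2+y_3$. Then $R_1\propto e_{\bar1}e_2e_3$, $R_2=R_3=0$ and $2\Theta_1=\Theta_2+\Theta_3$. Since $R_1e_2=0$, equation (6.2) with $P=e_1e_2$ gives $|t_{13}+t_{23}|=|z_1+z_2|$, that is,
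$$|3t_{23}+t_{33}|=|3z_2+z_3| .$$
As $|t_{23}|=|z_2|$ and $|t_{33}|=|z_3|$, this implies ${\rm Re}\,t_{23}\bar t_{33}={\rm Re}\,z_2\bar z_3$. Hence
$$|t_{13}|=\tfrac12|t_{23}+t_{33}|=\tfrac12|z_2+z_3|=m_1 .$$
Exchanging 2 and 3 gives $|t_{12}|=m_1$, so $R_1=0$ after all.

Every vacuum with $N\ge2$ thus has the form (1.1), or equivalently
$$F_n=e_n\Theta_n,\qquad F_{\bar n}=-e_{\bar n}\Theta_n,\qquad S^n=-t_{nn}e_{\bar n},\qquad S^{\bar n}=-t_{nn}e_n, \tag{6.8}$$
with $\Theta_0=0$. It is invariant under the torus $\mathbb T=U(1)^4$ whose generators $H_n$ rotate $e_n$ and $e_{\bar n}$ with opposite phases. By (6.6), each row of $t$ satisfies
$$|t_{in}|=m_i,\qquad t_{i0}t_{i1}t_{i2}t_{i3}=m_i^4 . \tag{6.9}$$

## 7. The Three Families

For a tensor of the form (6.8), the full system (2.2) splits according to the weights of $\mathbb T$. Only weights that occur in $\Lambda^2E$ give conditions.

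At weight zero, $T_n{}^n=-T_{\bar n}{}^{\bar n}=\Theta_n$ and $D\omega_n=0$. The only condition is
$${\rm Im}\,\langle\Theta_i,\Theta_j\rangle=0 . \tag{7.1}$$

Now let $\{i,j,k,l\}=\{0,1,2,3\}$ and $v=\Theta_i-\Theta_j=\sum_nv_n\omega_n$. At the weight of $e_ie_{\bar\jmath}$,
$$T_i{}^j=-v_j\,e_ie_{\bar\jmath},\qquad T_{\bar\jmath}{}^{\bar\imath}=-v_i\,e_ie_{\bar\jmath},\qquad D(e_ie_{\bar\jmath})=e_ie_{\bar\jmath}\,(v_k\omega_k+v_l\omega_l).$$
The opposite weight is obtained by exchanging $i$ and $j$. Using $\star(e_je_{\bar\imath}\omega_k)=-e_ie_{\bar\jmath}\omega_l$, the constraints (2.2a), (2.2b) and (2.2c) reduce respectively to
$$|v_i|=|v_j|;\qquad v_iv_k=\overline{v_jv_l},\quad v_iv_l=\overline{v_jv_k};\qquad|v_k|=|v_l| . \tag{7.2}$$
The $SU(8)$ transformation $e_j\to e_{\bar\jmath}$, $e_{\bar\jmath}\to-e_j$ changes the sign of $\Theta_j$. The remaining weights therefore give (7.2) with $v=\Theta_i+\Theta_j$. Conditions (7.1) and (7.2) are necessary and sufficient for a consistent gauging.

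**The matrices (1.2) are solutions.** Equation (7.1) holds by inspection. For each $v=\Theta_i\pm\Theta_j$, either the components are a permutation of $(w,w,\bar w,\bar w)$ for some $w$, or $v_j=\bar v_i$ and $v_l=\bar v_k$. Both possibilities satisfy (7.2). Since $F$ and $\Sigma$ vanish on $U$, these are Minkowski vacua, with the stated value of $N$.

**There are no other solutions.** By (6.9), each row can be written in terms of three angles,
$$\Theta_i=m_i\Big(e^{{\rm i}\theta_i}\omega_0+\sum_{j=1}^3e^{{\rm i}(2\phi_{ij}-\theta_i)}\omega_j\Big),\qquad\theta_i=\sum_{j=1}^3\phi_{ij}. \tag{7.3}$$
Changing an angle by $\pi$ changes the sign of the row, so the angles matter only modulo $\pi$. Diagonal $SU(8)$ transformations shift $\phi_{ij}\to\phi_{ij}+c_j$.

Suppose $m_1m_2\ne0$, and put $\delta_j=\phi_{1j}-\phi_{2j}$. For $v=\Theta_1\pm\Theta_2$, the terms in $m_1^2$ and $m_2^2$ cancel from the equation $v_0v_2=\overline{v_1v_3}$. After removing a common factor $2m_1m_2e^{{\rm i}(\phi_{12}+\phi_{22})}$, what remains is
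$$\cos(\delta_1+\delta_3)=\cos(\delta_1-\delta_3).$$
Thus $\sin\delta_1\sin\delta_3=0$. In the same way, $v_0v_1=\overline{v_2v_3}$ gives $\sin\delta_2\sin\delta_3=0$.

So, with $\{i,j,k\}=\{1,2,3\}$, any two non-zero rows $i,j$ satisfy one of the following, modulo $\pi$:

- **(P)** their $k$-th angles agree;
- **(Q)** their $i$-th angles agree and their $j$-th angles agree.

If all three rows are non-zero, there are four possibilities up to relabelling. Using the shifts $c_j$, the angles $(\phi_{i1},\phi_{i2},\phi_{i3})$ can be brought to the following forms.

| Types of $(12),(13),(23)$ | Row 1 | Row 2 | Row 3 | Family |
|---|---|---|---|---|
| P, P, P | $(\theta_1,0,0)$ | $(0,\theta_2,0)$ | $(0,0,\theta_3)$ | I |
| P, P, Q | $(\theta_1,0,0)$ | $(\theta_2,0,0)$ | $(\theta_3,0,0)$ | II |
| P, Q, Q | $(0,\theta_1,0)$ | $(\theta_2,0,0)$ | $(0,0,0)$ | III |
| Q, Q, Q | $(0,0,0)$ | $(0,0,0)$ | $(0,0,0)$ | all three |

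With $z_i=m_ie^{{\rm i}\theta_i}$, these are the matrices (1.2). If exactly two rows are non-zero, type P gives a member of family I and type Q a member of family II. A single non-zero row can be made real. This completes the proof of the theorem.

## 8. Duality Orbits and Gauge Groups

The centraliser of $\mathbb T$ in $E_{7(7)}$ is locally $\mathbb T\times SL(2,\mathbb R)^3$. The neutral vectors, spanned over $\mathbb C$ by the $\omega_n$, form the real $(\mathbf 2,\mathbf 2,\mathbf 2)$. For the tensor (6.8), a neutral vector $\omega$ gauges a multiple of $\sum_i{\rm Im}\langle\Theta_i,\omega\rangle H_i$.

A $\mathbb T$-invariant embedding tensor is determined by the forms $T_I{}^I$, and hence by the generators gauged by the neutral vectors. So $SL(2,\mathbb R)^3$ preserves the form (6.8) and transforms each row as a $(\mathbf 2,\mathbf 2,\mathbf 2)$. Its compact subgroup gives the shifts $c_j$.

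The one-parameter flat gauging of [1,2] has an $N=6$ vacuum, and so has a single non-zero row. Its $U(1)$ is gauged by the Kaluza–Klein vector, a highest weight vector of the $\mathbf{56}$, so this row is a product vector. All rows (7.3) are obtained from it by shifts and rescalings. Hence, up to normalisation,
$$\Theta_i=m_i\;p(\phi_{i1})\otimes p(\phi_{i2})\otimes p(\phi_{i3}),\qquad p(\phi)=(\cos\phi,\sin\phi).$$

Let $N=2$, and write $p=(1,0)$ and $q=(0,1)$. A triangular matrix fixing $p$ takes $p(\theta)$ to a multiple of $q$ whenever $\sin\theta\ne0$. This puts every vacuum in one of the following classes, where tensor product signs are omitted. In classes A, B and C, the coefficients of the rows have been set to one using sign changes and the diagonal subgroup, under which the three rows have independent weights.

| Class | Vacua | $\Theta_1,\ \Theta_2,\ \Theta_3$ |
|---|---|---|
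| A | I, with no $z_i$ real | $qpp,\ pqp,\ ppq$ |
| B | I, with exactly one $z_i$ real | $qpp,\ pqp,\ ppp$ |
| C | III, with $z_1,z_2$ not real | $pqp,\ qpp,\ ppp$ |
| SS | II | $w_1pp,\ w_2pp,\ w_3pp$, with $0\neq w_i\in\mathbb R^2$ |

The remaining members of families I and III lie in family II after relabelling.

In class SS, a doublet of vectors gauges two commuting compact generators. This is the Scherk–Schwarz reduction [1] of six-dimensional maximal supergravity on a 2-torus, with twists in the maximal torus $\mathbb T$ of $SO(5,5)$. When the $w_i$ are parallel it is a flat gauging obtained from five dimensions.

The gauge algebra will be taken to mean its image in $e_{7(7)}$, so that abelian factors acting trivially on the scalars are not counted. By section 7, each non-zero $\Theta_i\pm\Theta_j$ with $0\le i<j\le3$ contributes two generators. The neutral generators contribute the real dimension of the span of the rows. The gauge algebras of A, B and C therefore have dimension 27, while those of class SS have dimension at most 26.

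The gaugings A, B and C are inequivalent. In each of them the neutral part of the gauge algebra is the span of $H_1,H_2,H_3$, which therefore generates a maximal torus of the gauge group. Maximal tori of a connected Lie group are conjugate, so a duality between two of these gaugings may be assumed to normalise this torus.

The non-zero weights of this torus in the $\mathbf{56}$ are $\pm y_i$, with multiplicity four, and $\pm y_i\pm y_j$, with multiplicity two. The duality must then act on the $H_i$ as a signed permutation. The $i$-th $SL(2,\mathbb R)$ is the only one acting on the weight space $y_i$, so the three factors are permuted in the same way as the rows. The pattern of shared factors is thus an invariant:

- In A, any two rows differ in two factors.
- In B, row $i$ differs from row 3 only in factor $i$, for $i=1,2$.
- In C, row $i$ differs from row 3 only in factor $3-i$, for $i=1,2$.

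No simultaneous permutation of rows and factors relates these patterns.

The vacuum of [3] has $N=2$ and unbroken $SU(3)$, which will be seen in section 9 to occur only in class A. Class A is therefore the $CSO^*(6,2)$ gauging. Class B is its limit ${\rm Im}\,z_3\to0$. The pair B, C resembles the two inequivalent $SO(4)\times SO(2,2)\ltimes T^{16}$ gaugings that were lifted to type IIA and type IIB supergravity in [15]. They may be contractions of those two theories, but this is not shown here.

## 9. Unbroken Symmetries and Masses

By section 7, the generator associated with $v=\Theta_i\mp\Theta_j$ is non-zero and unbroken exactly when $v_k=v_l=0$ and $v_i\ne0$. From (1.2), this requires $z_i=\pm z_j$ with $z_i$ not real. It can happen for any pair of rows in family I and for the pair $(1,2)$ in family III. It never happens in family II.

Choosing signs so that ${\rm Im}\,z_i\ge0$, only the roots $\pm(y_i-y_j)$ occur. **The unbroken gauge algebra of a Minkowski vacuum with $N\ge2$ is therefore contained in $u(3)$.** It contains $su(3)$ only in class A, at $z_1=z_2=z_3$. In classes B and C it is at most $su(2)\oplus u(1)^2$, and in class SS it is abelian. The absence of an unbroken $SU(3)\times SU(2)\times U(1)$, noted in [3] for the $CSO^*(6,2)$ theory, thus holds for every such vacuum of every gauging.

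The $N=2$ spectrum is the same function of the $z_i$ in all three families. The gravitini have masses $|z_i|$. Only two vectors per gravitino carry the weights $\pm y_i$, so the gravitino multiplets are short, and the central charge of any state is its eigenvalue under $M$.

The squared mass of the vector associated with $v$ is proportional to $|v_k|^2+|v_l|^2=2|z_i\mp z_j|^2$, where $z_0=0$. The constant is fixed by the vectors in the gravitino multiplets, so the vector multiplets are also short. Hypermultiplets are always short. Their charges are the weights of $\Lambda^3W$, and one hypermultiplet is absorbed by each pair of gravitini. In addition to the $N=2$ gravity multiplet, the spectrum is as follows.

| Multiplet | Number | Mass |
|---|---|---|
| BPS gravitino | 3 | $\lvert z_i\rvert$ |
| Neutral vector | 3 | $0$ |
| Charged BPS vector | 6 | $\lvert z_i\pm z_j\rvert$ |
| Hyper | 3 | $\lvert z_i\rvert$ |
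| Hyper | 4 | $\lvert z_1\pm z_2\pm z_3\rvert$ |

For real $z_i$ this is the spectrum of the flat gaugings with one vanishing mass parameter, as listed in [8]. The relation between masses and charges found there in particular models holds for every $N=2$ Minkowski vacuum of the theory.

## References

1. J. Scherk and J. H. Schwarz, Nucl. Phys. B153 (1979) 61; E. Cremmer, J. Scherk and J. H. Schwarz, Phys. Lett. 84B (1979) 83.
2. L. Andrianopoli, R. D'Auria, S. Ferrara and M. A. Lledó, hep-th/0203206.
3. C. M. Hull, *New gauged N=8, D=4 supergravities*, hep-th/0204156.
4. M. Günaydin, L. J. Romans and N. P. Warner, Phys. Lett. 164B (1985) 309.
5. B. de Wit, H. Samtleben and M. Trigiante, *The maximal D=4 supergravities*, arXiv:0705.2101.
6. G. Dibitetto, A. Guarino and D. Roest, arXiv:1102.0239; G. Dall'Agata and G. Inverso, arXiv:1112.3345.
7. A. Borghese, G. Dibitetto, A. Guarino, D. Roest and O. Varela, *The SU(3)-invariant sector of new maximal supergravity*, arXiv:1211.5335.
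8. F. Catino, G. Dall'Agata, G. Inverso and F. Zwirner, *On the moduli space of spontaneously broken N=8 supergravity*, arXiv:1307.4389.
9. A. Gallerati, H. Samtleben and M. Trigiante, *The N>2 supersymmetric AdS vacua in maximal supergravity*, arXiv:1410.0711.
10. T. Trott, *Supersymmetry, supergravity and the consistency of on-shell massive superamplitudes*, arXiv:2608.04080.
11. P. Deligne, P. Griffiths, J. Morgan and D. Sullivan, Invent. Math. 29 (1975) 245; K. Hasegawa, Proc. Amer. Math. Soc. 106 (1989) 65.
12. N. Jacobson, *Lie Algebras*, Interscience, 1962, chapter III.
13. Y. Kosmann-Schwarzbach, *Derived brackets*, Lett. Math. Phys. 69 (2004) 61; Z. Chen and M. Stiénon, *Dirac generating operators and Manin triples*, arXiv:0803.2376.
14. A. L. Onishchik, *Topology of Transitive Transformation Groups*, Barth, 1994.
15. E. Malek and H. Samtleben, *Ten-dimensional origin of Minkowski vacua in N=8 supergravity*, arXiv:1710.02163.
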